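\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The optimal boundary term in the Falicov-Kimball model]
{The optimal boundary term for segregation in the Falicov-Kimball model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Freericks, Lieb and Ueltschi proved that, for strong repulsion $U$, the energy of the electrons of the Falicov-Kimball model exceeds its bulk value by a multiple of the boundary of the region free of heavy particles. We determine the best coefficient exactly near both ends of the density range, in every dimension. At low density it is the pressure of the free Fermi gas, for every $U>0$. Near half-filling and for large $U$, it is the pressure of the missing electrons minus the energy gained by an electron on an isolated site. At all other densities we determine the coefficient per boundary bond, for $U=\infty$, within a factor 24.

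It follows that the repulsion needed for segregation is known up to an absolute factor at all densities and in all dimensions. It tends to zero with the electron density. For large $U$ we obtain the exact boundary of the segregated region of the ground state phase diagram.

\vspace{1mm}
\noindent
{\it Keywords:} Falicov-Kimball model, segregation, discrete Laplacian, Berezin-Li-Yau inequality.
}
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The Falicov-Kimball model}

In the Falicov-Kimball model \cite{FK}, spinless electrons hop on $\Z^d$ and are repelled with strength $U>0$ by classical particles that cannot move. We describe a configuration by the finite set $\Lambda$ of sites that carry no classical particle. Let $T$ be the adjacency operator of $\Z^d$, and let
\begin{equation}
h=2d-T,\qquad h^U_\Lambda=h+U\one_{\Lambda^{\rm c}} .
\end{equation}
The ground state energy of $N$ electrons is
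\begin{equation}
E^U_{\Lambda,N}=\inf_R\ \Tr h^U_\Lambda R ,
\end{equation}
where $R$ runs over the orthogonal projections of rank $N$ in $\ell^2(\Z^d)$. This energy increases with $U$. For $U=\infty$ the range of $R$ must lie in $\ell^2(\Lambda)$, and we get the sum of the $N$ lowest Dirichlet eigenvalues of $h$ in $\Lambda$.

The configurations of lowest energy depend strongly on $n=N/|\Lambda|$. The value $n=1$ is called half-filling. There, Kennedy and Lieb \cite{KL} proved chessboard order when both species have density $\frac12$. For $n<1$, Freericks and Falicov \cite{FF} conjectured that a strong repulsion makes the two species segregate. This was established by Lemberger in one dimension \cite{Lem}, and by Freericks, Gruber and Macris in infinite dimensions \cite{FGM}. Freericks, Lieb and Ueltschi \cite{FLU} proved it in every dimension.

To state their theorem, let $\av{\cdot}$ denote the normalized integral over $k\in[-\pi,\pi]^d$, and let $\eps_k=2d-2\sum_i\cos k_i$ be the symbol of $h$. The Fermi level $\eps_{\rm F}(n)$ and the bulk energy $e(n)$ are given by
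\[
n=\av{\one[\eps_k<\eps_{\rm F}]},\qquad e(n)=\av{\eps_k\one[\eps_k<\eps_{\rm F}]}.
\]
Let $\partial\Lambda$ be the set of sites of $\Lambda$ with a neighbor outside $\Lambda$. Theorem 1.1 of \cite{FLU} reads
\begin{equation}\label{FLU}
\bigl(2dn-e(n)\bigr)|\partial\Lambda|\ \geq\ E^U_{\Lambda,N}-|\Lambda|e(n)\ \geq\ \bigl(\alpha(n)-\gamma(U)\bigr)|\partial\Lambda| .
\end{equation}
The lower bound is for $U>4d$, with some $\alpha(n)>0$ and with $\gamma(U)\sim 8d^2/U$. It is a lattice version of the inequality of Berezin \cite{Ber} and of Li and Yau \cite{LY}, with a boundary correction.

\subsection{The boundary term}

The upper bound in \eqref{FLU} is attained. Our subject is the best constant in the lower bound. Let $B(\Lambda)$ be the number of bonds between $\Lambda$ and its complement, so that $|\partial\Lambda|\leq B(\Lambda)\leq 2d|\partial\Lambda|$. For rational $n\in(0,1)$ we define
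\begin{equation}
\alpha_U(n)=\inf_\Lambda\frac{E^U_{\Lambda,N}-|\Lambda|e(n)}{|\partial\Lambda|},\qquad
a_U(n)=\inf_\Lambda\frac{E^U_{\Lambda,N}-|\Lambda|e(n)}{B(\Lambda)},
\end{equation}
where the infima are over nonempty finite sets such that $N=n|\Lambda|$ is an integer. The two numbers have the same sign, and one is finite only if the other is.

Two quantities enter the answer. The first is the pressure of the free Fermi gas,
\begin{equation}
p(\mu)=\av{(\mu-\eps_k)_+},\qquad \xi(n)=p(\eps_{\rm F}(n))=n\,\eps_{\rm F}(n)-e(n).
\end{equation}
The second is the energy that an electron on an isolated site gains by spreading to the surrounding sites,
\begin{equation}
\gamma_*(U)=2d-E^U_{\{0\},1}.
\end{equation}
For $U>4d$ it is the positive solution of $\av{U/(U+\gamma_*-2\sum_i\cos k_i)}=1$. One has $\gamma_*(U)=2d/U+O(U^{-3})$ and $\gamma_*(\infty)=0$.

Ueltschi \cite{Uel} introduced $a_\infty(n)$. He proved that $a_\infty(n)\leq\xi(n)/2d$ for $n\leq\frac12$, and that
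\[
a_\infty(n)\geq\frac{2}{(3d)^3}\,\xi(n)\bigl(1-O(n^{2/d})\bigr)\quad\text{as } n\to0 .
\]
At intermediate densities the known coefficients are much smaller. The best explicit one appears to be Goldbaum's bound $\alpha_\infty(\frac12)\geq10^{-13}$ for $d=2$ \cite{Gol}. Later uses of \eqref{FLU}, such as \cite{BLT}, rely on these estimates. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq1$, $0<U\leq\infty$, and $\mu=\eps_{\rm F}(n)$.
\begin{itemize}
\item[(a)] If $\mu\leq\min(1,U)/(5000d)$, then
\[
\alpha_U(n)=2d\,a_U(n)=\xi(n).
\]
\item[(b)] If $U\geq20d$, then $\alpha_U(n)\geq\alpha_\infty(n)-\gamma_*(U)$ for every $n$. If in addition $4d-\mu\leq1/(5000d)$, then
\[
\alpha_U(n)=\xi(1-n)-\gamma_*(U).
\]
\item[(c)] If $n\leq\frac12$ and $U\geq26\mu$, then
\[
\frac{U-26\mu}{U-2\mu}\;\frac{\xi(n)}{48d}\ \leq\ a_U(n)\ \leq\ \frac{\xi(n)}{2d}.
\]
If $n\geq\frac12$ and $U>2\mu$, then
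\[
\frac{\xi(1-n)}{48d}-\frac1{U-2\mu}\ \leq\ a_U(n)\ \leq\ \frac{\xi(1-n)-\gamma_*(U)}{2d}.
\]
\end{itemize}
\end{theorem}

Part (a) says that Ueltschi's upper bound is the exact value at low density, and that a finite repulsion does not change this value at all. Part (b) says that $\gamma_*(U)$ is the smallest function that can replace $\gamma(U)$ in \eqref{FLU}, when $\alpha(n)$ is taken optimal. Part (c) gives $\alpha_\infty(\frac12)\geq1/(12\pi^2)>0.008$ for $d=2$.

The formula in (a) does not extend to all densities. We show in Proposition \ref{limits} that it fails as soon as $\mu>\min(1,U/(2d+1))$. For $U\leq1$ the range in (a) is therefore optimal up to an absolute factor. We do not determine the exact coefficient at intermediate densities.

\subsection{The segregated region}

The sign of $\alpha_U(n)$ decides whether ground states segregate. Let $\Omega=\{1,\dots,L\}^d$, and restrict the electrons to $\Omega$. Fix $n$, and choose integers $V_L$ such that $nV_L$ is an integer and $V_L/L^d\to\rho\in(0,1)$. Let $\Lambda_L$ minimize the energy of $nV_L$ electrons among the subsets of $\Omega$ with $V_L$ sites. We check in Section \ref{secub} that
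\begin{equation}\label{dich}
\begin{aligned}
\alpha_U(n)>0&\quad\Longrightarrow\quad |\partial\Lambda_L|=O(L^{d-1}),\\
-\infty<\alpha_U(n)<0&\quad\Longrightarrow\quad \liminf_{L\to\infty}L^{-d}|\partial\Lambda_L|>0 .
\end{aligned}
\end{equation}
The first line is the argument of \cite{FLU}. It is thus natural to call $U_{\rm c}(n)=\inf\{U:\alpha_U(n)>0\}$ the threshold for segregation.

\begin{corollary}\label{corU}
Let $d\geq1$. For $n\leq\frac12$ we have $\eps_{\rm F}(n)\leq U_{\rm c}(n)\leq26\,\eps_{\rm F}(n)$. For $n\geq\frac12$ we have
\[
U_0(n)\leq U_{\rm c}(n)\leq34\,U_0(n),\qquad U_0(n)=\max\Bigl\{\eps_{\rm F}(n),\frac{3d}{2\xi(1-n)}\Bigr\}.
\]
\end{corollary}

The bound \eqref{FLU} requires a repulsion of order $n^{-1-2/d}$ at low density. The true threshold is of order $n^{2/d}$, so segregation takes place for every $U>0$. For large $U$ the transition can be located exactly.

\begin{corollary}\label{corexact}
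Let $U$ be finite with $U\geq50d/p(\frac1{5000d})$, and define $n_*(U)$ by
\[
\xi(1-n_*)=\gamma_*(U).
\]
Then $|\partial\Lambda_L|=O(L^{d-1})$ if $0<n<n_*(U)$, while $|\partial\Lambda_L|$ is of order $L^d$ if $n_*(U)<n<1$.
\end{corollary}

With $\omega_d$ the volume of the unit ball, this gives
\[
1-n_*(U)\sim\Bigl(\frac{d(d+2)\,\omega_d^{2/d}}{4\pi^2U}\Bigr)^{d/(d+2)}\quad\text{as }U\to\infty .
\]
A similar balance between pressure and second order energy gain underlies the heuristic theory of phase separation in the Hubbard and $t$--$J$ models \cite{Vis,EKL}.

The proof does not use the boundary vectors of \cite{FLU}. In Section \ref{secrem} we write the excess energy as a weighted Hilbert-Schmidt norm, and we bound this norm by an explicit quadratic form in the indicator function of a set. Section \ref{seclb} applies this to $\Lambda$ and gives the lower bounds in (c). Section \ref{seclow} applies it to $\Lambda\setminus\partial\Lambda$ and gives the lower bound in (a). Section \ref{secU} deals with (b). The matching upper bounds and the corollaries are in Section \ref{secub}.

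\section{The bulk term and its remainder}\label{secrem}

\subsection{Basic properties}

We fix $\mu\in(0,4d)$ and write $p=p(\mu)$. Let $A=h-\mu$. Let $A_\pm\geq0$ be its positive and negative parts, and let $\Pi=\one[A<0]$. If $R$ has rank $N$ and $\mu=\eps_{\rm F}(N/|\Lambda|)$, then
\begin{equation}\label{gc}
\Tr h^U_\Lambda R-|\Lambda|e(n)=\Tr(h^U_\Lambda-\mu)R+p|\Lambda| .
\end{equation}
We bound the right side from below for finite $U$. The case $U=\infty$ then follows by monotonicity.

The shift $k\mapsto k+(\pi,\dots,\pi)$ sends $\eps_k$ to $4d-\eps_k$. Hence
\begin{equation}\label{sym}
\eps_{\rm F}(1-n)=4d-\eps_{\rm F}(n),\qquad \xi(1-n)=\xi(n)+2d-\eps_{\rm F}(n).
\end{equation}
The Dirichlet spectrum of $\Lambda$ is also symmetric about $2d$, so $\alpha_\infty(1-n)=\alpha_\infty(n)$ \cite[Section 2.1]{FLU}.

Let $S\subset\Z^d$ be finite, and set
\[
P=\one_S,\qquad Q=1-P,\qquad \sigma(q)=\Bigl|\sum_{x\in S}\ee^{\ii qx}\Bigr|^2 .
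\]
The number of $x\in S$ with $x+v\notin S$ is $\av{\sigma(q)(1-\cos qv)}_q$. So if $m$ is the convolution operator with bounded symbol $m(k)$, Plancherel's identity gives for the Hilbert-Schmidt norm
\begin{equation}\label{comm}
\|QmP\|_2^2=\av{\sigma W_m},\qquad W_m(q)=\tfrac12\av{|m(k+q)-m(k)|^2}_k .
\end{equation}
In particular $W_h(q)=\eps_q$ and $\av{\sigma\eps}=B(S)$.

\begin{lemma}\label{lemW}
Let $\Phi\geq0$ be nonincreasing, with Lipschitz constant $\theta$. Then
\[
W_{\Phi(h)}(q)\leq\min\bigl\{\av{\Phi(\eps_k)^2},\ \theta\av{\Phi(\eps_k)}\eps_q,\ \theta^2\eps_q\bigr\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\Phi\geq0$, and the third from $W_h=\eps$. For the second we use
\[
\bigl(\Phi(\eps_k)-\Phi(\eps_{k+q})\bigr)^2\leq\theta\bigl(\Phi(\eps_k)-\Phi(\eps_{k+q})\bigr)(\eps_{k+q}-\eps_k).
\]
The average of the right side is $\theta\av{\Phi(\eps_k)(\eps_{k+q}+\eps_{k-q}-2\eps_k)}$. The last factor equals $4\sum_i\cos k_i(1-\cos q_i)$, which is at most $2\eps_q$.
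\end{proof}

We write $W=W_{A_-}$. The lemma gives
\begin{equation}\label{Wb}
W(q)\leq p\min(\mu,\eps_q),\qquad W(q)\leq\eps_q .
\end{equation}

\subsection{The remainder}

For an orthogonal projection $R$ of finite rank, let
\[
\D=\bigl\||A|^{1/2}(R-\Pi P)\bigr\|_2^2 .
\]
When $R$ is supported in $S$, this is exactly the remainder in Berezin's inequality. Identities for that remainder are used by Frank, Larson and Pfeiffer \cite{FLP}. Norms of the same type measure the energy of a perturbed Fermi sea in the work of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. We bound $\D$ from below using only the self-adjointness of $R$. Define
\begin{equation}
K(q)=\Bigl\langle\frac{A_-(k)A_+(k+q)}{A_-(k)+A_+(k+q)}\Bigr\rangle_k ,
\end{equation}
with the convention $0/0=0$. This function is even in $q$, and it is unchanged when $\mu$ is replaced by $4d-\mu$.

\begin{proposition}\label{proprem}
With $u=\|QR\|_2$, we have
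\begin{gather}
\Tr AR+p|S|\ \geq\ \D-2\av{\sigma W}^{1/2}u-2\mu u^2,\label{rem1}\\
\D\geq\|A_+^{1/2}R\|_2^2,\qquad \D\geq\av{\sigma K}.\label{rem2}
\end{gather}
\end{proposition}

\begin{proof}
We expand the square, using $R^2=R$, $|A|\Pi=A_-$ and $|A|=A+2A_-$:
\[
\D=\Tr|A|R-2\operatorname{Re}\Tr RA_-P+p|S|=\Tr AR+p|S|+2\operatorname{Re}\Tr RA_-Q .
\]
Moreover
\[
|\Tr RA_-Q|=|\Tr RPA_-QR+\Tr RQA_-QR|\leq\|PA_-Q\|_2\,u+\mu u^2 .
\]
With \eqref{comm} this proves \eqref{rem1}. The first bound in \eqref{rem2} holds because $(1-\Pi)(R-\Pi P)=(1-\Pi)R$.

In terms of Fourier kernels,
\[
\D=\bigl\langle\,|\eps_k-\mu|\;|R(k,k')-\one[\eps_k<\mu]P(k,k')|^2\bigr\rangle_{k,k'} .
\]
Let $\eps_k<\mu<\eps_{k'}$. Since $R(k',k)=\overline{R(k,k')}$, the points $(k,k')$ and $(k',k)$ together contribute
\[
A_-(k)|R(k,k')-P(k,k')|^2+A_+(k')|R(k,k')|^2\geq\frac{A_-(k)A_+(k')}{A_-(k)+A_+(k')}|P(k,k')|^2 .
\]
We have $|P(k,k')|^2=\sigma(k'-k)$. Dropping all other pairs gives $\D\geq\av{\sigma K}$.
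\end{proof}

\section{Lower bound involving the boundary}\label{seclb}

We now compare $K(q)$ with $\eps_q$. Throughout the paper we set
\[
\kappa=1+\tfrac d2,\qquad\text{so that}\quad \tfrac32\leq\kappa\leq\tfrac32d .
\]

\begin{lemma}\label{lemK}\hfill
\begin{itemize}
\item[(a)] If $\mu\leq2d$, then $K(q)\geq\frac{p}{24\mu}\min(16\mu,\eps_q)$.
\item[(b)] If $\mu\leq\frac1{100}$, then $K(q)\geq\frac p7\min(1,\kappa\eps_q/\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $a,b$, direct integration shows that
\[
\frac{a_-+b_-}2-\int_0^1\bigl(sa+(1-s)b\bigr)_-\dd s=\frac12\Bigl[\frac{a_-b_+}{a_-+b_+}+\frac{a_+b_-}{a_++b_-}\Bigr].
\]
We take $a=\eps_k-\mu$ and $b=\eps_{k+q}-\mu$, and average over $k$. The function $s\cos k_i+(1-s)\cos(k_i+q_i)$ is a shifted cosine of $k_i$, with amplitude $c_i(s)\in[0,1]$ given by
\[
c_i(s)^2=1-s(1-s)(2-2\cos q_i).
\]
Therefore
\begin{equation}\label{Kform}
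K(q)=\int_0^1\bigl[p-\tilde p(c(s))\bigr]\dd s,\qquad \tilde p(c)=\Bigl\langle\Bigl(\mu-2d+2\sum_ic_i\cos k_i\Bigr)_+\Bigr\rangle .
\end{equation}
Here $\tilde p(c)$ is the pressure of a gas with hopping amplitudes $c_i$. Let $\eta(c)=2\sum_i(1-c_i)$. Then $\tilde p(c)=0$ if $\eta(c)\geq\mu$, and
\begin{equation}\label{eta}
\eta(c(s))\geq\sum_i\bigl(1-c_i(s)^2\bigr)=s(1-s)\eps_q .
\end{equation}

For (a) we claim that
\begin{equation}\label{claim}
\tilde p(c)\leq p\Bigl(1-\frac{\eta(c)}{4\mu}\Bigr)\qquad\text{if } c\in[0,1]^d\text{ and }\eta(c)\leq\mu .
\end{equation}
The left side is convex in $c$ and the right side is affine, so it is enough to check the vertices of this polytope. Vertices with $\eta=\mu$ satisfy \eqref{claim}. Any other vertex has $m$ coordinates equal to 0 and the others equal to 1, with $\eta=2m<\mu$. There $\tilde p(c)=p_{d-m}$, in the notation of Lemma \ref{lemapp} with $\tau=2d-\mu$. Part (a) of that lemma gives, for $1\leq i\leq m$,
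\[
p_{d-i}\leq\frac{2\mu-4i}{2\mu-4i+1}\,p_{d-i+1}\leq\frac{2\mu-i}{2\mu-i+1}\,p_{d-i+1}.
\]
The product telescopes to $p_{d-m}\leq(1-m/2\mu)p$, which proves \eqref{claim}.

Thus $p-\tilde p(c)\geq p\min(1,\eta/4\mu)$ on all of $[0,1]^d$. By \eqref{eta}, the integrand in \eqref{Kform} is at least $4s(1-s)\,p\min(1,\eps_q/16\mu)$. Integrating gives (a).

For (b), let $\eta<\mu$. Since $c_i\geq1-\eta/2$, we have
\[
\tilde p(c)\leq\bigl\langle\bigl(\mu-\eta-(1-\tfrac\eta2)\eps_k\bigr)_+\bigr\rangle\leq p\Bigl(\frac{\mu-\eta}{1-\eta/2}\Bigr)\leq p\bigl(\mu-(1-\tfrac\mu2)\eta\bigr).
\]
Lemma \ref{lemapp}(b) then gives $\tilde p(c)\leq p\,\ee^{-0.995\kappa\eta/\mu}$, and this is also true for $\eta\geq\mu$. Let $z=\min(1,\kappa\eps_q/\mu)$. We use \eqref{eta} and the inequality $1-\ee^{-y}\geq\frac78y$ for $0\leq y\leq\frac14$. The result is $K(q)\geq\frac78\cdot0.995\cdot\frac16\,pz\geq pz/7$.
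\end{proof}

\begin{proposition}\label{propall}
The lower bounds in Theorem \ref{main}(c) hold.
\end{proposition}

\begin{proof}
We use Proposition \ref{proprem} with $S=\Lambda$. The potential energy is $Uu^2$, so for $U>2\mu$
\begin{align*}
\Tr(h^U_\Lambda-\mu)R+p|\Lambda|&\geq\av{\sigma K}+(U-2\mu)u^2-2\av{\sigma W}^{1/2}u\\
&\geq\Bigl\langle\sigma\Bigl(K-\frac W{U-2\mu}\Bigr)\Bigr\rangle .
\end{align*}
Suppose that $\mu\leq2d$. Lemma \ref{lemK}(a) and \eqref{Wb} give $W\leq24\mu K$. Since $\eps_q\leq4d$, the lemma also gives $K(q)\geq p\,\eps_q/48d$. The first bound now follows from \eqref{gc} and $\av{\sigma\eps}=B(\Lambda)$.

If $\mu\geq2d$, the symmetry of $K$ gives $K(q)\geq p(4d-\mu)\,\eps_q/48d$. We combine this with $W\leq\eps_q$ and \eqref{sym}.
\end{proof}

\section{Low densities}\label{seclow}

At low density, the boundary sites can simply be removed from the volume in Berezin's inequality.

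\begin{proposition}\label{proplow}
If $0<\mu\leq\min(1,U)/(5000d)$, then for all finite $\Lambda$ and all $N$,
\[
E^U_{\Lambda,N}\geq\mu N-p(\mu)\bigl(|\Lambda|-|\partial\Lambda|\bigr).
\]
\end{proposition}

\begin{proof}
We now take $S=\Lambda\setminus\partial\Lambda$. Let $u=\|QR\|_2$ as before, and let $w=\|\one_{\Lambda^{\rm c}}R\|_2$, so that the potential energy is $Uw^2$. The potential no longer controls $u$, because it vanishes on $\partial\Lambda$. The main step is to show that
\begin{equation}\label{leak}
u^2\leq130\,d\,(\D+w^2).
\end{equation}

For each $x\in\partial\Lambda$ choose a neighbor $y_x\notin\Lambda$. Define $G:\ell^2(\Z^d)\to\ell^2(\partial\Lambda)$ by $(G\varphi)(x)=\varphi(x)-\varphi(y_x)$. A site is chosen at most $2d$ times. The triangle inequality therefore gives $\|Q\varphi\|\leq\|G\varphi\|+\sqrt{2d+1}\,\|\one_{\Lambda^{\rm c}}\varphi\|$, and so
\begin{equation}\label{uG}
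u\leq\|GR\|_2+\sqrt{3d}\,w .
\end{equation}
The bonds $\{x,y_x\}$ are distinct, and both of their ends lie outside $S$. With $\nabla_i$ the forward difference in direction $i$, it follows that
\begin{equation}\label{G}
\|G\varphi\|^2\leq\sum_i\|Q\nabla_i\varphi\|^2\leq(\varphi,h\varphi).
\end{equation}

Let $\nu=(1+1/\kappa)\mu$. Let $\zeta(\eps)$ be 1 for $\eps\leq\mu$, be 0 for $\eps\geq\nu$, and be affine in between. Its Lipschitz constant is $\kappa/\mu$. We also write $\zeta$ for the operator $\zeta(h)$, and we decompose
\[
GR=G(1-\zeta)R+G\zeta QR+G\zeta PR .
\]

For the first term we note that $\eps(1-\zeta(\eps))^2\leq(\kappa+1)(\eps-\mu)_+$. By \eqref{G} and \eqref{rem2},
\begin{equation}\label{t1}
\|G(1-\zeta)R\|_2^2\leq(\kappa+1)\D\leq3d\,\D .
\end{equation}
For the second term, \eqref{G} gives
\begin{equation}\label{t2}
\|G\zeta QR\|_2\leq\sqrt\nu\,u\leq0.02\,u .
\end{equation}

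The third term does not involve $R$ in an essential way. Let $m_i(k)=(\ee^{\ii k_i}-1)\zeta(\eps_k)$ and $M=\sum_iW_{m_i}$. By \eqref{G} and \eqref{comm},
\[
\|G\zeta PR\|_2^2\leq\sum_i\|Q\nabla_i\zeta P\|_2^2=\av{\sigma M}.
\]
Let $\bar n=\av{\one[\eps_k<\nu]}$, so that $\nu\bar n\leq3\kappa p$ by Lemma \ref{lemapp}(b). We bound $M$ in two ways. First,
\[
M(q)\leq2\av{\eps_k\zeta(\eps_k)^2}\leq2\nu\bar n\leq6\kappa p .
\]
Second, let $k-k'=\pm q$, with the two points labeled so that $\eps_k\leq\eps_{k'}$. Then
\[
m_i(k)-m_i(k')=(\ee^{\ii k_i}-1)\bigl(\zeta(\eps_k)-\zeta(\eps_{k'})\bigr)+(\ee^{\ii k_i}-\ee^{\ii k_i'})\zeta(\eps_{k'}).
\]
The first summand vanishes unless $\eps_k<\nu$. Therefore
\[
\tfrac12\sum_i|m_i(k)-m_i(k')|^2\leq\nu\bigl(\zeta(\eps_k)-\zeta(\eps_{k'})\bigr)^2+\eps_q\min\bigl(\zeta(\eps_k),\zeta(\eps_{k'})\bigr)^2 .
\]
We average this and use Lemma \ref{lemW}:
\[
M(q)\leq2\nu W_\zeta(q)+\bar n\eps_q\leq\Bigl(\frac{2\kappa\nu}\mu+1\Bigr)\bar n\eps_q\leq\frac83\,\frac\kappa\mu\,\nu\bar n\,\eps_q\leq8\kappa p\,\frac{\kappa\eps_q}\mu .
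\]
The two bounds and Lemma \ref{lemK}(b) give $M\leq56\kappa K\leq84dK$. By \eqref{rem2},
\begin{equation}\label{t3}
\|G\zeta PR\|_2^2\leq84d\,\D .
\end{equation}

Inserting \eqref{t1}--\eqref{t3} in \eqref{uG}, we find
\[
0.98\,u\leq11\sqrt{d\D}+\sqrt{3d}\,w\leq\sqrt{124\,d\,(\D+w^2)},
\]
which implies \eqref{leak}.

Finally, \eqref{Wb} and Lemma \ref{lemK}(b) give $W\leq7\mu K$. Hence $2\av{\sigma W}^{1/2}u\leq\frac12\D+14\mu u^2$. From \eqref{rem1} and \eqref{leak} we obtain
\begin{align*}
\Tr(h^U_\Lambda-\mu)R+p|S|&\geq\tfrac12\D+Uw^2-16\mu u^2\\
&\geq(\tfrac12-2080\,d\mu)\D+(U-2080\,d\mu)w^2 .
\end{align*}
Both coefficients are positive under our assumption on $\mu$.
\end{proof}

\section{Finite $U$ near half-filling}\label{secU}

This section shows that isolated sites gain the most from a finite repulsion.

\begin{proposition}\label{propU}
If $U\geq20d$, then for all finite $\Lambda$ and all $N\leq|\Lambda|$,
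\[
E^U_{\Lambda,N}\geq E^\infty_{\Lambda,N}-\gamma_*(U)|\partial\Lambda| .
\]
\end{proposition}

We have $h^U_\Lambda=2d+U-(T+U\one_\Lambda)$. The operator $T+U\one_\Lambda$ has exactly $|\Lambda|$ eigenvalues $\lambda_j$ in $[U-2d,U+2d]$, and the rest of its spectrum lies in $[-2d,2d]$. By the minimax principle, each of the $|\Lambda|$ lowest eigenvalues of $h^U_\Lambda$ lies below the corresponding Dirichlet eigenvalue. The Dirichlet eigenvalues sum to $2d|\Lambda|$. Therefore
\begin{equation}\label{gain}
E^\infty_{\Lambda,N}-E^U_{\Lambda,N}\leq2d|\Lambda|-E^U_{\Lambda,|\Lambda|}=\sum_j(\lambda_j-U)=:\Gamma(\Lambda).
\end{equation}
Notice that $\Gamma(\{0\})=\gamma_*$. Testing $T+U\one_{\{0\}}$ on the span of $\delta_0$ and $T\delta_0$ shows that, for every finite $U>0$,
\begin{equation}\label{glow}
\gamma_*>0,\qquad\gamma_*(U+\gamma_*)\geq2d .
\end{equation}

We first prove that isolated sites cannot lower their energy by interacting, whatever their mutual distances.

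\begin{lemma}\label{lemiso}
Let $U\geq20d$. If no two sites of the finite set $I$ are neighbors, then $\Gamma(I)\leq\gamma_*|I|$.
\end{lemma}

\begin{proof}
For $|z|>2d$ we expand $(z-T)^{-1}$ in walks, and cut the walks at their visits to the origin. This gives
\[
(z-T)^{-1}_{0,0}=\frac1{F(z)},\qquad(z-T)^{-1}_{v,0}=\frac{f_v(z)}{F(z)}\quad(v\neq0),
\]
where
\[
F(z)=z-\Sigma(z),\qquad\Sigma(z)=\sum_{\ell\geq2\text{ even}}r_\ell z^{1-\ell},\qquad f_v(z)=\sum_{\ell\geq|v|_1}b_\ell(v)z^{-\ell}.
\]
Here $r_\ell\leq(2d)^{\ell-1}$ counts the walks that first return to 0 at step $\ell$. The number $b_\ell(v)$ counts the walks from $v$ that first reach 0 at step $\ell$, so that $\sum_vb_\ell(v)\leq(2d)^\ell$.

The eigenvalue $\lambda=U+\gamma_*$ of a single site solves $F(\lambda)=U$. Thus
\begin{equation}\label{gup}
\gamma_*=\Sigma(\lambda)\leq\frac{2d/U}{1-(2d/U)^2}\leq0.11,
\end{equation}
and $0.99\lambda\leq U\leq\lambda$.

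Let $C$ be the circle $|z-\lambda|=\lambda/4$. It encloses all the $\lambda_j$. On and inside $C$ we have $|z|\geq15d$, and so
\[
|\Sigma'(z)|\leq\frac1{2d}\sum_{\ell\geq2\text{ even}}(\ell-1)\Bigl(\frac2{15}\Bigr)^\ell\leq0.01 .
\]
It follows that $\lambda$ is the only zero of $F-U$ in the disc, and that
\begin{equation}\label{Fb}
\Bigl|\frac U{F(z)-U}\Bigr|\leq4.05\ \text{ on }C,\qquad1\leq F'(\lambda)\leq1.01,\qquad|F''(\lambda)|\leq\frac{0.04}\lambda .
\end{equation}
The last bound is Cauchy's estimate.

Let $f(z)$ be the symmetric matrix indexed by $I$, with zero diagonal and off-diagonal entries $f_{x-y}(z)$. By the assumption on $I$, only powers $z^{-\ell}$ with $\ell\geq2$ occur in it. Set $\lambda'=\frac{27}{64}\lambda$. Bounding row sums, we get
\begin{equation}\label{fb}
\|f(z)\|\leq\sum_{\ell\geq2}(2d/\lambda')^\ell\leq0.075\qquad\text{for }|z|\geq\lambda' .
\end{equation}

The eigenvalues $\lambda_j$ of $T+U\one_I$ are the zeros, with multiplicity, of the perturbation determinant
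\[
\det\bigl(1-U\one_I(z-T)^{-1}\one_I\bigr)=\Bigl(\frac{F-U}F\Bigr)^{|I|}\det\Bigl(1-\frac U{F-U}f\Bigr).
\]
By \eqref{Fb} and \eqref{fb}, the logarithm of the last determinant has a convergent expansion on $C$. The argument principle, an integration by parts, and $\Tr f=0$ give
\[
\Gamma(I)-\gamma_*|I|=\sum_{m\geq2}J_m,\qquad J_m=\frac1{2\pi\ii m}\oint_C\Bigl(\frac U{F(z)-U}\Bigr)^m\Tr f(z)^m\,\dd z .
\]

Let $\phi(z)=\Tr f(z)^2$. It is a series in $z^{-\ell}$ with $\ell\geq4$ and with nonnegative coefficients, so $\phi'(\lambda)\leq-4\phi(\lambda)/\lambda$. Computing the residue and using \eqref{Fb},
\[
J_2=\frac{U^2}{2F'(\lambda)^2}\Bigl[\phi'(\lambda)-\frac{F''(\lambda)}{F'(\lambda)}\phi(\lambda)\Bigr]\leq-\lambda\phi(\lambda).
\]

Now let $m\geq3$. We have $\frac34\lambda=\lambda'^{1/3}\lambda^{2/3}$. For $z\in C$, H\"older's inequality gives
\[
|f_v(z)|\leq f_v(\tfrac34\lambda)\leq f_v(\lambda')^{1/3}f_v(\lambda)^{2/3}\leq f_v(\lambda').
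\]
We write $\Tr f(z)^m$ as a sum of products of $m$ entries. For the first three entries, the inequality between geometric and arithmetic means gives
\[
|f_a(z)f_b(z)f_c(z)|\leq\tfrac13\bigl[f_a(\lambda')f_b(\lambda)f_c(\lambda)+f_a(\lambda)f_b(\lambda')f_c(\lambda)+f_a(\lambda)f_b(\lambda)f_c(\lambda')\bigr].
\]
We bound the other entries by their values at $\lambda'$. The result is an average of three traces, each with two factors $f(\lambda)$ and $m-2$ factors $f(\lambda')$. Hence
\[
|\Tr f(z)^m|\leq\|f(\lambda')\|^{m-2}\|f(\lambda)\|_2^2\leq0.075^{m-2}\phi(\lambda),
\]
and
\[
\sum_{m\geq3}|J_m|\leq\frac\lambda4\,\phi(\lambda)\sum_{m\geq3}\frac{4.05^m\,0.075^{m-2}}m\leq0.6\,\lambda\phi(\lambda).
\]
This is no larger than $-J_2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propU}]
We use the standard expansion at half-filling, see \cite{GJL} and \cite[Section 2.2]{GU}. For $U>4d$,
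\begin{equation}\label{loops}
\Gamma(\Lambda)=\sum_{\ell\geq2\text{ even}}\frac1{\ell\,U^{\ell-1}}\sum_{(x_1,\dots,x_\ell)}(-1)^{m-1}\binom{\ell-2}{m-1}.
\end{equation}
The inner sum is over closed nearest-neighbor walks with $0<m<\ell$, where $m$ is the number of indices $i$ with $x_i\in\Lambda$. The formula is stated in \cite{GU} for a finite box. It passes to $\Z^d$ by dominated convergence.

Let $I$ be the set of sites of $\Lambda$ that have no neighbor in $\Lambda$, and let $\Lambda'=\Lambda\setminus I$. Then $|\partial\Lambda|=|I|+|\partial\Lambda'|$. We compare \eqref{loops} for $\Lambda$ and for $I$. A walk that avoids $\Lambda'$ gives the same term in both series, and a walk contained in $\Lambda'$ appears in neither. Every other walk visits $\partial\Lambda'$.

The walks of length 2 contribute $B(\Lambda')/U$ to $\Gamma(\Lambda)-\Gamma(I)$. This is at most $(2d-1)|\partial\Lambda'|/U$, since $\Lambda'$ has no isolated site.

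For $\ell\geq4$, the number of closed walks that start at a given site is at most $(2d)^{\ell-4}(T^4)_{0,0}\leq12d^2(2d)^{\ell-4}$. At most $\ell|\partial\Lambda'|$ times this number visit $\partial\Lambda'$. The binomial coefficients are at most $2^{\ell-3}$. So these walks contribute at most
\[
|\partial\Lambda'|\sum_{\ell\geq4\text{ even}}\frac{2^{\ell-2}\,12d^2(2d)^{\ell-4}}{U^{\ell-1}}=\frac{48d^2|\partial\Lambda'|}{U^3(1-16d^2/U^2)}\leq\frac{|\partial\Lambda'|}{8U}.
\]
By \eqref{glow} and \eqref{gup} we have $U\gamma_*\geq2d-0.11^2>2d-1+\frac18$. Hence $\Gamma(\Lambda)\leq\Gamma(I)+\gamma_*|\partial\Lambda'|$. Lemma \ref{lemiso} and \eqref{gain} complete the proof.
\end{proof}

\section{Upper bound}\label{secub}

\subsection{Trial domains}

Ueltschi \cite{Uel} obtained his upper bound by adding isolated sites to a large domain. The same construction works with any cluster and any $U$.

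\begin{lemma}\label{lemtrial}
Let $\Lambda_0$ be finite and nonempty, let $N_0\geq0$, and let
\[
\Delta=E^U_{\Lambda_0,N_0}-\eps_{\rm F}(n)N_0+\xi(n)|\Lambda_0| .
\]
Then $\alpha_U(n)\leq\Delta/|\partial\Lambda_0|$ and $a_U(n)\leq\Delta/B(\Lambda_0)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose $N_0$ orthonormal functions of finite support whose energy for $\Lambda_0$ is at most $E^U_{\Lambda_0,N_0}+\delta$. Let $\Lambda$ consist of a cube $\Lambda_1$ of volume $V$ and of $J$ translates of $\Lambda_0$, all far apart. We take $J$ and $V$ to be multiples of the denominator of $n$.

We put $N_0$ electrons in each translate, using the chosen functions. The remaining $nV+J(n|\Lambda_0|-N_0)$ electrons go in the cube, with Dirichlet boundary conditions. We use the upper bound in \eqref{FLU} for the cube, together with $e'(n)=\eps_{\rm F}(n)$. As $J/V\to0$, we get
\[
E^U_{\Lambda,N}-|\Lambda|e(n)\leq J(\Delta+\delta)+o(J)+2d|\partial\Lambda_1| .
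\]
Now let $V^{1-1/d}\ll J\ll V$. Then $|\partial\Lambda|\sim J|\partial\Lambda_0|$ and $B(\Lambda)\sim JB(\Lambda_0)$, and the lemma follows by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{lemtrial} with $\Lambda_0=\{0\}$ and $N_0=0$ or $1$. By \eqref{sym}, we find for all $n$ and $U$
\begin{equation}\label{upper}
\max\bigl\{\alpha_U(n),\,2d\,a_U(n)\bigr\}\leq\min\bigl\{\xi(n),\ \xi(1-n)-\gamma_*(U)\bigr\}.
\end{equation}
With Proposition \ref{propall} this proves (c).

Proposition \ref{proplow} with $\mu=\eps_{\rm F}(n)$ gives
\[
E^U_{\Lambda,N}-|\Lambda|e(n)\geq\xi(n)|\partial\Lambda|\geq\frac{\xi(n)}{2d}B(\Lambda).
\]
With \eqref{upper} this proves (a).

The inequality in (b) is Proposition \ref{propU}. If $4d-\mu\leq1/(5000d)$, then (a) gives $\alpha_\infty(n)=\alpha_\infty(1-n)=\xi(1-n)$. The equality in (b) now follows from \eqref{upper}.
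\end{proof}

Other clusters show that isolated sites are not optimal at all densities.

\begin{proposition}\label{limits}
If $\eps_{\rm F}(n)>\min(1,\frac U{2d+1})$, then $\alpha_U(n)<\xi(n)$. Also, $a_\infty(\frac12)<\xi(\frac12)/2d$ in every dimension.
\end{proposition}

\begin{proof}
Consider the sites $x$ with $\sum_iix_i\equiv0$ modulo $2d+1$. They form the perfect code of Golomb and Welch \cite{GW}: every other site has exactly one neighbor among them. Let $\Lambda_0$ be a large cube with these sites removed, so that $\partial\Lambda_0=\Lambda_0$. As the cube grows, the normalized indicator function of $\Lambda_0$ has energy tending to 1. That of the cube has energy tending to $U/(2d+1)$. Thus $E^U_{\Lambda_0,1}<\eps_{\rm F}(n)$ for a large cube, and Lemma \ref{lemtrial} with $N_0=1$ gives the first claim.

For the second claim, let $\Lambda_0$ consist of two neighboring sites and let $N_0=1$. The lemma gives $a_\infty(\frac12)\leq(2\xi(\frac12)-1)/(4d-2)$. This is less than $\xi(\frac12)/2d$, because
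\begin{equation}\label{xihalf}
\xi(\tfrac12)=\tfrac12\av{|\eps_k-2d|}\leq\sqrt{d/2}<d .\qedhere
\end{equation}
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of \eqref{dich}]
Restricting the electrons to $\Omega$ raises their energy. So the energy of $\Lambda_L$ is at least $V_Le(n)+\alpha_U(n)|\partial\Lambda_L|$. The set of the first $V_L$ sites of $\Omega$ in lexicographic order has a boundary of size $O(L^{d-1})$. By \eqref{FLU} with $U=\infty$, its energy is at most $V_Le(n)+O(L^{d-1})$. This proves the first implication.

If $\alpha_U(n)<0$, there is a set $\Lambda_0$ with $N_0=n|\Lambda_0|$ and $\Delta<0$. We repeat the construction of Lemma \ref{lemtrial} inside $\Omega$, with $\delta=|\Delta|/2$ and $J=\lfloor\theta L^d\rfloor$. For $\Lambda_1$ we take the first $V_L-J|\Lambda_0|$ sites. Since $\rho<1$, there is room for the translates when $\theta>0$ is small. The density in $\Lambda_1$ is exactly $n$, so the energy is at most $V_Le(n)-J|\Delta|/2+O(L^{d-1})$. Comparing with the lower bound gives the second implication.
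\end{proof}

\begin{proof}[Proof of Corollary \ref{corU}]
Let $\mu=\eps_{\rm F}(n)$. Widely spread functions far from $\Lambda_0$ show that $E^U_{\Lambda_0,N_0}\leq UN_0$. If $U<\mu$, Lemma \ref{lemtrial} with $N_0\to\infty$ gives $\alpha_U(n)=-\infty$. Hence $U_{\rm c}(n)\geq\mu$ for all $n$. For $n\leq\frac12$ the upper bound is contained in Theorem \ref{main}(c).

Let $n\geq\frac12$ and $\xi=\xi(1-n)$. If $\alpha_U(n)>0$, then $\gamma_*(U)<\xi$ by \eqref{upper}. From \eqref{glow} and \eqref{xihalf} we get $U>2d/\xi-\xi\geq3d/2\xi$. Conversely, Theorem \ref{main}(c) gives $U_{\rm c}(n)\leq2\mu+48d/\xi\leq34\,U_0(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corexact}]
Let $\mu_0=1/(5000d)$ and $p_0=p(\mu_0)\leq\mu_0$. The assumption implies that $U>8d+48d/p_0>52d$. By Theorem \ref{main}(c), $\alpha_U(n)>0$ whenever $\eps_{\rm F}(n)\leq4d-\mu_0$.

For larger $n$, Theorem \ref{main}(b) gives $\alpha_U(n)=\xi(1-n)-\gamma_*(U)$. Here $\xi(1-n)$ decreases strictly from $p_0$ to 0, and $0<\gamma_*(U)<p_0$ by \eqref{gup}. So $\alpha_U(n)$ changes sign exactly at $n_*(U)$, and we conclude with \eqref{dich}.
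\end{proof}

\section{Conclusion}

Near both ends of the density range, the cheapest way to create boundary is to detach single sites from the region occupied by the electrons. At low density such a site stays empty, and its cost is the pressure. Near half-filling it carries an electron, and the gain $\gamma_*(U)$ eventually exceeds the cost. This is the mechanism that ends segregation at large $U$.

Our results fall short of a full description in two respects. First, the exact coefficient at intermediate densities remains unknown. Proposition \ref{limits} shows that other clusters take over there, and we have no candidate for the optimal one. Second, the numerical constants are far from optimal. For $d=2$, Corollary \ref{corexact} requires $U$ to be of order $10^{11}$. Proposition \ref{limits} leaves room for the following conjecture, which Theorem \ref{main}(a) proves for $U\leq1$:

\begin{quote}{\it
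There is an absolute constant $c>0$ such that $\alpha_U(n)=\xi(n)$ whenever $\eps_{\rm F}(n)\leq c\min(1,U/d)$.}
\end{quote}

\appendix
\section{}

We collect here the estimates on the free Fermi gas that were used above. Let $X,X_1,X_2,\dots$ be independent copies of $2\cos k$, with $k$ uniform on $[-\pi,\pi]$. For $\tau\geq0$ we set
\[
Z_j=X_1+\dots+X_j,\qquad p_j=\E(Z_j-\tau)_+ .
\]

\begin{lemma}\label{lemapp}\hfill
\begin{itemize}
\item[(a)] If $2j>\tau$, then $p_{j+1}\geq\bigl(1+\frac1{2(2j-\tau)}\bigr)p_j$.
\item[(b)] Let $0<\mu\leq\frac1{100}$ and $\nu=(1+1/\kappa)\mu$. Then $p(t\mu)\leq t^\kappa p(\mu)$ for $0\leq t\leq1$, and $\nu\av{\one[\eps_k<\nu]}\leq3\kappa\,p(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemapp} (a)]
Let $\Psi(y)=\E(y+X)_+-y_+$. This function is even, nonnegative, supported in $[-2,2]$, and convex on $[-2,0]$. Its integral is $\frac12\E X^2=1$. For $0\leq y\leq2$, convexity and $\Psi(-2)=0$ give
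\[
\int_{-2}^{y-2}\Psi=y\int_0^1\Psi(-2+ty)\,\dd t\leq\frac{y^2}2\int_0^1\Psi(-2+2t)\,\dd t=\frac{y^2}8 .
\]
The density of $X$ is $1/(\pi\sqrt{4-x^2})$, which is at least $1/2\pi$ on $(-2,2)$. So for $|y|\leq2$,
\[
\E\Psi(y+X)\geq\frac1{2\pi}\Bigl(1-\frac{y^2}8\Bigr)\geq\frac{\sqrt{4-y^2}}{4\pi}=\frac14\,\E\bigl(X\one[y+X>0]\bigr).
\]
The inequality between the two ends also holds for $|y|>2$, where the right side vanishes. We take $y=Z_{j-1}-\tau$ and use exchangeability:
\[
p_{j+1}-p_j=\E\Psi(Z_j-\tau)\geq\frac14\,\E\bigl(X_j\one[Z_j>\tau]\bigr)=\frac1{4j}\,\E\bigl(Z_j\one[Z_j>\tau]\bigr).
\]
Since $Z_j\leq2j$ and $\tau\geq0$, we have $Z_j-\tau\leq Z_j(2j-\tau)/2j$. The right side above is therefore at least $p_j/(2(2j-\tau))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemapp} (b)]
Let $y_i=2\sin(k_i/2)$. Then $\eps_k=|y|^2$ and $\dd k=J(y)\,\dd y$, with $J(y)=\prod_i(1-y_i^2/4)^{-1/2}$. The function $J$ increases along rays, and $1\leq J(y)\leq(1-|y|^2/4)^{-1/2}$ for $|y|<2$. We have
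\[
p(\mu)=\frac{\mu^\kappa}{(2\pi)^d}\int_{|y|<1}(1-|y|^2)J(\sqrt\mu\,y)\,\dd y .
\]
This proves the first claim, and it shows that $p(\mu)\geq\omega_d\mu^\kappa/(\kappa(2\pi)^d)$. Finally,
\[
\nu\av{\one[\eps_k<\nu]}\leq\frac{\omega_d\,\nu^\kappa}{(2\pi)^d\sqrt{1-\nu/4}}\leq\frac{\ee}{\sqrt{1-\nu/4}}\,\kappa\,p(\mu)\leq3\kappa\,p(\mu).\qedhere
\]
\end{proof}

\end{document}
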